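# Rough Mount Fuji accessibility percolation: an exact criterion on every tree and sharp thresholds in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Label each vertex of a rooted graph with i.i.d. noise plus $\theta$ times its distance from the root, and ask for an infinite path with increasing labels. De Armas Bellon and Roberts solved this problem for uniform noise on Galton–Watson trees satisfying an $L\log L$ condition. We solve it for every noise law on every locally finite tree, including at criticality. Such a path exists with positive probability exactly when Bernoulli percolation survives at an explicit parameter that does not depend on the tree. We also prove the small-drift asymptotic that they conjectured, and find its first correction. On $\mathbb Z^d$ we determine the threshold up to a factor $1+O(d^{-\delta})$, for every $\ell^q$ distance, with or without backtracking.

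## 1. Introduction

Let $\mu$ be a probability measure on $\mathbb R$ and let $\theta>0$. Give the vertices of a graph with root $\rho$ i.i.d. *marks* $U_v$ with law $\mu$, and *labels*
$$X_v=U_v+\theta\operatorname{dist}(\rho,v).$$
A path is *accessible* if its labels increase strictly. The model *percolates* if, with positive probability, there is an infinite accessible path from $\rho$. All trees are rooted and locally finite. We write $|v|$ for the depth of $v$ and $\operatorname{br}T$ for the branching number.

### 1.1 Previous results

Nowak and Krug [NK] found the threshold on regular trees for Gumbel noise, where the probability that a path is accessible has a product formula. Hegarty and Martinsson [HM] and Duque et al. [DRRV] obtained sufficient conditions for accessibility by coupling with site percolation.

The strongest results I know are those of De Armas Bellon and Roberts [DR]. They all assume that $\mu$ is uniform on $(0,1)$.

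* **Galton–Watson trees** ([DR, Theorem 1.2]). If the offspring law has mean $m$ and a finite $L\log L$ moment, the model percolates if and only if $m>m_c(\theta)$. Here $m_c(\theta)$ is the least root of
$$\sum_{j=0}^{\lfloor1/\theta\rfloor+1}\frac{(-z)^j}{j!}\big(1-(j-1)\theta\big)^j.\tag{1}$$
* **General trees.** The critical drift satisfies $1/(e\operatorname{br}T)\le\theta_c\le1/\operatorname{br}T$.
* **The size of $m_c$.** One has $1/e\le\theta m_c(\theta)\le1/(2-\theta)$. They conjecture that the lower bound is tight as $\theta\to0$.
* **Lattices.** On $\mathbb Z^d$ with any $\ell^q$ distance, the threshold is less than $1$. It is at least $1/(ed)$ without backtracking and at least $1/(e(2d-1))$ with backtracking. Their upper bounds do not decay with $d$.

They ask for extensions to other noise laws, and for better bounds on $m_c$ and on the lattice thresholds.

### 1.2 Results on trees

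Let $U_1,U_2,\dots$ be i.i.d. with law $\mu$. Put
$$a_n=\mathbb P(U_{i+1}>U_i-\theta\text{ for }1\le i<n),\qquad a_0=a_1=1,$$
and let $h=\sup_x\mu((x-\theta,x])>0$. Clearly $a_{n+n'}\le a_na_{n'}$ and $a_n\ge h^n$. Hence
$$\lambda:=\lim_n a_n^{1/n}=\inf_{n\ge1}a_n^{1/n}\in[h,1].$$
Set $m_c=1/\lambda$ and $c_n=a_n\lambda^{-n}$. Define the entire function
$$Q(z)=\sum_{j\ge0}\frac{(-z)^j}{j!}\,\mathbb P\big(|U_i-U_{i'}|\ge\theta\text{ for all }1\le i<i'\le j\big).$$
For uniform noise this is (1). For standard exponential noise it is $\sum_j(-z)^je^{-\theta j(j-1)/2}/j!$.

A *gap* of $\mu$ is a $\mu$-null open interval of length $\theta$ with positive mass on each side. Write $\rho\leadsto S$ if an accessible path joins $\rho$ to the set $S$. Write $\mathbf P_p(\rho\leftrightarrow S)$ for the probability of an open path from $\rho$ to $S$ in Bernoulli site percolation with parameter $p$. The root too is required to be open.

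**Theorem 1.** Let $\mu$ be any probability measure on $\mathbb R$, let $\theta>0$, and let $T$ be any tree.

**(a)** The number $m_c$ is the least positive zero of $Q$. The sequence $c_n$ is nondecreasing, with limit $C=\lambda/|Q'(m_c)|\in[1,\infty]$. If $\mu$ has no gap, then $C<\infty$.

**(b)** For every set $S$ of vertices of depth less than $n$,
$$\mathbf P_\lambda(\rho\leftrightarrow S)\ \le\ \mathbb P(\rho\leadsto S)\ \le\ c_n\,\mathbf P_\lambda(\rho\leftrightarrow S).$$

**(c)** The model percolates on $T$ if and only if $\mathbf P_\lambda(\rho\leftrightarrow\infty)>0$. This holds whether or not $\mu$ has gaps.

The constant $c_n$ is optimal, since equality holds when $S$ is a single vertex of depth $n-1$.

If $\lambda=1$, every infinite tree percolates. Otherwise we have the following description.

**Corollary 2.** Suppose $\lambda<1$.

1. The model percolates on $T$ if and only if the network with conductance $\lambda^{|v|}$ between each $v$ and its parent is transient. It percolates if $\operatorname{br}T>m_c$ and does not if $\operatorname{br}T<m_c$.
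2. On a Galton–Watson tree with any offspring law of mean $m\in[0,\infty]$, it percolates if and only if $m>m_c$.
3. On a spherically symmetric tree with $|T_n|$ vertices at depth $n$, it percolates if and only if $\sum_n m_c^n/|T_n|<\infty$.

*Proof.* Lyons [L90, L92] proved two facts for $0<p<1$. First, $\mathbf P_p(\rho\leftrightarrow\infty)>0$ exactly when the network with conductances $p^{|v|}$ is transient. Second, $p_c(T)=1/\operatorname{br}T$. With Theorem 1(c), these give 1. Statement 3 follows by adding resistances in series. For 2, the Bernoulli cluster of an open root is a Galton–Watson tree with mean $\lambda m$ whose offspring number is not identically $1$. ∎

So percolation at criticality, which is impossible on Galton–Watson trees, does occur on other trees. A spherically symmetric tree with $|T_n|\asymp m_c^nn^\gamma$ has branching number $m_c$, and it percolates exactly when $\gamma>1$.

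The next theorem estimates $\lambda$. Put $\Phi(\omega)=\dfrac{\omega}{\sin\omega}\,e^{-\omega\cot\omega}$.

**Theorem 3.**

**(a)** For every $\mu$ and $\theta$, we have $h\le\lambda\le eh$.

**(b)** If $\mu$ has a density $\mu'$, then $\lambda/\theta\to e\|\mu'\|_\infty\in(0,\infty]$ as $\theta\downarrow0$.

**(c)** For uniform noise and all $0<\theta\le1$,
$$\Phi\Big(\frac{\pi\theta}{1+2\theta}\Big)\le\theta\,m_c(\theta)\le\Phi\Big(\frac{\pi\theta}{1+\theta}\Big).$$
In particular, $e\theta\,m_c(\theta)=1+\frac{\pi^2}2\theta^2+O(\theta^3)$.

Part (c) proves and refines the conjecture of [DR]. With Corollary 2, it shows that for uniform noise every tree with large finite branching number $m$ has
$$\theta_c=\frac1{em}+\frac{\pi^2}{2e^3m^3}+O(m^{-4}).$$

### 1.3 Results on lattices

On $\mathbb Z^d$, take uniform noise and $X_v=U_v+\theta\|v\|_q$ with $1\le q\le\infty$. We consider two classes of paths, indexed by $b$.

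* For $b=1$ we allow *outward* paths, in which each step increases the absolute value of a coordinate. For $q<\infty$ these are the non-backtracking paths of [DR]. For $q=\infty$ they are the paths used in the proofs there.
* For $b=2$ we allow all self-avoiding paths.

Accessibility is not monotone in $\theta$ when $b=2$. Following [DR], let $\theta_c$ be the infimum of the $\theta\in[0,1]$ at which the model percolates. Let $\theta_c'\ge\theta_c$ be the supremum of those at which it does not.

**Theorem 4.** For each $q\in[1,\infty]$ there is $\delta>0$ such that, as $d\to\infty$, both $\theta_c$ and $\theta_c'$ equal $(1+O(d^{-\delta}))\,\theta_*$. Here $\theta_*=\max_{s>0}s/\Lambda(s)$ is given by the following table.

| Case | $\Lambda(s)$ | $\theta_*$ |
|---|---|---|
| $q=1,\ b=1$ | $de^s$ | $1/(ed)$ |
| $q=1,\ b=2$ | $2d\cosh s$ | $0.3313\ldots/d$ |
| $q>1$ | $bd+e^s$ | $W(bd/e)/(bd)$ |

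The function $W$ is Lambert's, so $W(bd/e)=\log d-\log\log d+\log b-1+o(1)$.

Thus the order of the threshold jumps from $1/d$ to $(\log d)/d$ as soon as $q>1$. Also $\theta_c'/\theta_c\to1$. Whether $\theta_c=\theta_c'$ for $b=2$ in a fixed dimension remains open. The constants $1/e$ and $0.3313\ldots$ and the scale $(\log d)/(2d)$ also occur in high-dimensional first-passage percolation, in work of Cox and Durrett, Dhar, and Martinsson; see [M].

## 2. Proof of Theorem 1

Write $\mu(\phi)=\int\phi\,d\mu$, and define
$$K\phi(x)=\int_{y>x-\theta}\phi(y)\,\mu(dy).$$
For uniform noise this is, up to a constant factor, the operator used in [DR]. If $\phi\ge0$, then $K\phi$ is nonincreasing. Also $K^n1\le a_n$ and $\mu(K^n1)=a_{n+1}$.

For $0<z<m_c$ let $A(z)=\sum_{n\ge0}a_nz^n$. Since $a_n\ge\lambda^n$, we have $A(z)\to\infty$ as $z\uparrow m_c$.

We use Chebyshev's association inequality: under any probability measure on $\mathbb R$, two bounded nondecreasing functions have nonnegative covariance.

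### 2.1 Two lemmas about a single path

**Lemma 5.** There is a nonincreasing $f:\mathbb R\to[0,1]$ with $Kf=\lambda f$ and $\mu(f)=\lambda$. If $\mu$ has no gap, then $f>0$ $\mu$-almost everywhere.

*Proof.* The function $f_z=A(z)^{-1}\sum_{n\ge0}z^nK^n1$ is nonincreasing and takes values in $[0,1]$. It satisfies
$$f_z=\frac1{A(z)}+zKf_z,\qquad \mu(f_z)=\frac{A(z)-1}{zA(z)}.$$
By Helly's selection theorem, $f_z$ converges everywhere to some $f$ along a sequence $z\uparrow m_c$. Dominated convergence gives $Kf=\lambda f$ and $\mu(f)=\lambda$.

Let $t=\sup\{x:f(x)>0\}$. If $t=\infty$, then $f>0$ everywhere. Otherwise $Kf(x)=0$ for all $x>t$, so $f=0$ $\mu$-a.e. on $(t-\theta,\infty)$. It follows that $\mu((t-\theta,t))=0$ and, since $\mu(f)>0$, that $\mu((-\infty,t-\theta])>0$. If there is no gap, this forces $\mu([t,\infty))=0$. ∎

Define $g_1=1$ and $g_{n+1}(y)=\int_{x<y+\theta}g_n(x)\,\mu(dx)$. Then $\mu(g_n)=a_n$ and $g_n\le a_{n-1}$. The probability measure $\pi_n=g_n\mu/a_n$ is the law of the last mark on a path of $n$ vertices conditioned to be accessible. By Fubini's theorem,
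$$\pi_n(K\phi)=\frac{a_{n+1}}{a_n}\,\pi_{n+1}(\phi).\tag{2}$$

**Lemma 6.** The ratios $a_{n+1}/a_n$ are nonincreasing and tend to $\lambda$. In particular, $c_n$ is nondecreasing.

*Proof.* We first show that $g_{n+1}=r_ng_n$ for some nondecreasing $r_n:\mathbb R\to[0,1]$. Take $r_1=g_2$. Given $r_n$, let $r_{n+1}(y)$ be the $\pi_n$-average of $r_n$ over $(-\infty,y+\theta)$, or $0$ if that half-line is $\pi_n$-null. This is nondecreasing in $y$, and $g_{n+2}=r_{n+1}g_{n+1}$.

Since $K1$ is nonincreasing, Chebyshev's inequality gives, for $n\ge1$,
$$\frac{a_{n+2}}{a_n}=\pi_n(r_n\,K1)\le\pi_n(r_n)\,\pi_n(K1)=\Big(\frac{a_{n+1}}{a_n}\Big)^2.$$
Also $a_2/a_1\le1=a_1/a_0$. So the ratios are nonincreasing, and their limit must be $\lim a_n^{1/n}=\lambda$. ∎

### 2.2 Proof of (a)

We use an inclusion–exclusion identity of Carlitz, Scoville and Vaughan [CSV], and include its proof. Call step $i$ a *drop* if $U_{i+1}\le U_i-\theta$. Let $\bar a_j$ be the probability that all steps of $U_1,\dots,U_j$ are drops, with $\bar a_0=\bar a_1=1$. By exchangeability, $Q(z)=\sum_j\bar a_j(-z)^j$.

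Fix $n\ge1$. For $1\le j\le n$, let $t_j$ be the probability that the first $j-1$ steps of $U_1,\dots,U_n$ are drops and the others are not. Put $t_0=t_{n+1}=0$. Independence gives $\bar a_ja_{n-j}=t_j+t_{j+1}$ for $0\le j\le n$. Therefore $\sum_{j=0}^n(-1)^j\bar a_ja_{n-j}=0$, that is,
$$Q(z)A(z)=1\qquad(0<z<m_c).$$
So $Q>0$ on $(0,m_c)$ and $Q(m_c)=0$. By Lemma 6 and Abel's theorem,
$$\lim_nc_n=\lim_{z\uparrow m_c}(1-\lambda z)A(z)=\lambda/|Q'(m_c)|.$$

Now suppose that $\mu$ has no gap. By Lemma 5 there is $\eta>0$ with $\mu(f<\eta)\le\lambda/2$. By Lemma 6, the density of $\pi_n$ with respect to $\mu$ is at most $a_{n-1}/a_n\le1/\lambda$. Hence $\pi_n(f)\ge\eta/2$. On the other hand, (2) gives $\pi_n(f)=\mu(K^{n-1}f)/a_n=1/c_n$. Thus $C\le2/\eta$. ∎

### 2.3 Proof of (b)

Assume that $S$ is nonempty. Discard every vertex of $S$ that has a proper ancestor in $S$, and keep only the paths from $\rho$ to the remaining ones. We may therefore assume that $T$ is finite and that $S$ is its set of leaves.

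For a vector $y$ with entries in $[0,1]$, put
$$H(y)=1-\prod_i(1-y_i)=\sum_iy_i\prod_{j<i}(1-y_j).$$
The first expression shows that $H$ is nondecreasing in each entry. The second shows that
$$H(ty)\ge tH(y)\qquad(0\le t\le1).\tag{3}$$

Let $s_v(x)$ be the probability of an accessible path from $v$ down to $S$, given $U_v=x$. Let $\beta_v$ be the $\mathbf P_\lambda$-probability of an open path from $v$ down to $S$, given that $v$ is open. Both equal $1$ at the leaves. At other vertices, with $w$ ranging over the children of $v$,
$$s_v(x)=H\big((Ks_w(x))_w\big),\qquad\beta_v=H\big((\lambda\beta_w)_w\big).$$
The two probabilities in (b) are $\mathbb P(\rho\leadsto S)=\mu(s_\rho)$ and $\mathbf P_\lambda(\rho\leftrightarrow S)=\lambda\beta_\rho$.

*Lower bound.* We claim that $s_v\ge\beta_vf$. This holds at the leaves because $f\le1$. If it holds at the children of $v$, then Lemma 5 and (3) give
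$$s_v(x)\ge H\big((f(x)\lambda\beta_w)_w\big)\ge f(x)\beta_v.$$
At the root we obtain $\mu(s_\rho)\ge\mu(f)\beta_\rho=\lambda\beta_\rho$.

*Upper bound.* We claim that if $|v|=j-1$, then
$$\pi_j(s_v)\le\frac{c_n}{c_j}\,\beta_v.\tag{4}$$
This holds at the leaves because $c_j\le c_n$. Suppose it holds at the children of $v$, and put $y_w=\pi_j(Ks_w)\in[0,1]$. The functions $1-Ks_w$ are nonnegative and nondecreasing. Repeated use of Chebyshev's inequality therefore gives $\pi_j(s_v)\le H(y)$. By (2) and the induction hypothesis,
$$y_w=\lambda\frac{c_{j+1}}{c_j}\,\pi_{j+1}(s_w)\le\frac{c_n}{c_j}\,\lambda\beta_w.$$
Apply (3) with $t=c_j/c_n$ to get $tH(y)\le H(ty)\le\beta_v$. This proves (4).

Since $\pi_1=\mu$ and $c_1=1/\lambda$, inequality (4) at the root reads $\mu(s_\rho)\le c_n\lambda\beta_\rho$. ∎

### 2.4 Proof of (c)

Apply (b) to the levels of $T$ and use König's lemma. This gives $\mathbb P(\rho\leadsto\infty)\ge\mathbf P_\lambda(\rho\leftrightarrow\infty)$ for every $\mu$. When $\mu$ has no gap, it also gives
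$$\mathbb P(\rho\leadsto\infty)\le C\,\mathbf P_\lambda(\rho\leftrightarrow\infty),\qquad C<\infty.\tag{5}$$

It remains to prove non-percolation for arbitrary $\mu$ when $\mathbf P_\lambda(\rho\leftrightarrow\infty)=0$. In that case, for every $p\le\lambda$, there is $\mathbf P_p$-a.s. no infinite open ray starting from any vertex.

The gaps cut the support of $\mu$ into *blocks*: two points of the support lie in the same block if no gap lies between them. Distinct blocks are at distance at least $\theta$. Hence each block has positive mass, and a bounded set meets only finitely many blocks. Along an accessible ray the marks never move to a lower block. So the marks either tend to $+\infty$ or eventually stay in one block.

For the first possibility, choose $t$ with $\mu((t,\infty))\le\lambda$. The vertices with marks above $t$ form a Bernoulli percolation with parameter at most $\lambda$. They a.s. contain no ray.

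For the second, fix a block $B$ and a vertex $v$. The law $\mu(\cdot\mid B)$ has no gap. Let $\lambda_B$ and $C_B<\infty$ be its constants. Restricting all marks to $B$ in the definition of $a_n$ shows that $p:=\mu(B)\lambda_B\le\lambda$.

Condition on the set of vertices with marks in $B$, and apply (5) to the cluster of $v$ among its descendants. After averaging, the probability of an accessible ray descending from $v$ with all marks in $B$ is at most
$$C_B\,\mathbf P_p(\text{there is an open ray descending from }v)=0.$$
There are only countably many pairs $(B,v)$, so the proof is complete. ∎

## 3. Proof of Theorem 3

We need two volume estimates, which are also used for lattices. The first is the volume of a simplex. If $Y_1,\dots,Y_n$ are independent with densities at most $1$, then
$$\mathbb P(0\le Y_1<\dots<Y_n\le y)\le y^n/n!.\tag{6}$$

The second uses the classical cyclic-shift argument (see Spitzer [S]). For $\sigma\in(-\infty,1]^L$, define, with the convention $u_0=1$,
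$$R(\sigma)=\big\{u\in[0,\infty)^L:\ u_j>u_{j-1}-\sigma_j\text{ for }1\le j\le L,\ \ u_L\le\tfrac12\big\}.$$
Since $u_{j-1}<u_j+1$, we have $R(\sigma)\subset[0,L]^L$.

**Lemma 7.** If $D=\sum_j\sigma_j>1$, then the average of $\operatorname{vol}R(\sigma')$ over the $L$ cyclic shifts $\sigma'$ of $\sigma$ is at least $(D-1)^{L-1}/(2\,L!)$.

*Proof.* The change of variables $\xi_j=u_j-u_{j-1}+\sigma_j$ preserves volume. The set
$$\Delta=\Big\{\xi\in(0,\infty)^L:\ D-1\le\sum_j\xi_j\le D-\tfrac12\Big\}$$
has volume
$$\frac{(D-\frac12)^L-(D-1)^L}{L!}\ge\frac{L(D-1)^{L-1}}{2\,L!}.$$

Take $\xi\in\Delta$. The numbers $y_j=\xi_j-\sigma_j$ have sum $Y\in[-1,-\frac12]$. Shift $\xi$ and $\sigma$ cyclically so that they start just after a minimum of the partial sums of $y_j-Y/L$. The $j$th partial sum of the shifted $y$ is then at least $jY/L\ge-1$. So the corresponding $u$ is nonnegative, and $u_L=1+Y\le\frac12$.

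Thus $\Delta$ is covered by $L$ sets whose volumes are those of the sets $R(\sigma')$. ∎

**Proof of (a).** We already know that $\lambda\ge h$. Let $F$ be the distribution function of $\mu$, and write $U_i=F^{-1}(V_i)$ with $V_i$ i.i.d. uniform. If $U_{i+1}>U_i-\theta$, then
$$V_{i+1}>F(U_i-\theta)\ge F(U_i)-h\ge V_i-h.$$
Applying (6) to $Y_i=V_i+(i-1)h$ gives $a_n\le(1+nh)^n/n!$. Hence $\lambda\le eh$. ∎

**Proof of (b).** The upper bound follows from $h\le\theta\|\mu'\|_\infty$.

For the lower bound, fix $L\ge2$, let $R=R(1,\dots,1)$, and let $x$ be a Lebesgue point of $\mu'$. Any concatenation of vectors from $R$ has all its increments greater than $-1$. Therefore
$$\lambda^L\ge\mathbb P\Big(\big((U_j-x)/\theta\big)_{j\le L}\in R\Big)=\theta^L\int_R\prod_j\mu'(x+\theta u_j)\,du.$$
As $\theta\downarrow0$, we have $\mu'(x+\theta\,\cdot)\to\mu'(x)$ in $L^1[0,L]$. So the integral tends to $\mu'(x)^L\operatorname{vol}R$. By Lemma 7,
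$$\liminf_{\theta\downarrow0}\frac\lambda\theta\ge\mu'(x)\Big(\frac{(L-1)^{L-1}}{2\,L!}\Big)^{1/L}.$$
The right side tends to $e\mu'(x)$ as $L\to\infty$. Almost every $x$ is a Lebesgue point, so (b) follows. ∎

**Proof of (c).** The sine test function below is suggested by the cutoff calculation of Brunet and Derrida [BD].

Measure marks in units of $\theta$. Then $K$ acts on functions on $[0,1/\theta]$ by
$$K\psi(x)=\theta\int_{(x-1)_+}^{1/\theta}\psi(y)\,dy.$$
For $0<\omega\le\pi/2$ put $\phi(x)=e^{-x\omega\cot\omega}\sin(\omega x)$. Differentiating gives
$$\phi'(x)=-\Phi(\omega)\,\phi(x-1).$$
In particular, $\phi$ increases on $[0,1]$ and decreases on $[1,\pi/\omega]$.

For $j\in\{0,1\}$ take $\omega=\pi/(1/\theta+1+j)$ and $\psi(x)=\phi(x+j)$. Since $\phi(1/\theta+1+j)=0$, integration gives
$$K\psi(x)=\frac{\theta}{\Phi(\omega)}\,\psi(\max(x,1)).$$

If $j=0$, then $\psi$ is nonnegative, bounded and not a.e. zero, and $K\psi\ge(\theta/\Phi(\omega))\psi$. Iterating and using $a_{n+1}=\mu(K^n1)$ gives $\lambda\ge\theta/\Phi(\omega)$.

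If $j=1$, then $\psi$ is bounded away from zero and $K\psi\le(\theta/\Phi(\omega))\psi$. In the same way, $\lambda\le\theta/\Phi(\omega)$.

These are the two stated bounds. The expansion follows from $e\Phi(\omega)=1+\omega^2/2+O(\omega^4)$. ∎

## 4. Proof of Theorem 4

Throughout, $q$ is fixed and $d$ is large. The values in the table follow by differentiation. The maximiser $s$ is $1$ in the first case, solves $s\tanh s=1$ in the second, and is $1+W(bd/e)$ in the third. In every case $1\le s=O(\log d)$.

### 4.1 Lower bound

Consider a self-avoiding path of $n$ steps from $0$ to $x$. Use (6) and the inequality $y^{n+1}/(n+1)!\le t^{-n-1}e^{ty}$ with $t=s/\theta$. The path is accessible with probability at most
$$\frac{(1+\theta\|x\|_q)^{n+1}}{(n+1)!}\le e^{s/\theta}\,(\theta/s)^{n+1}e^{s\|x\|_q}.$$
The left side already rules out percolation at $\theta=0$.

Let $r$ be the exponent conjugate to $q$. Put $\chi_1(t)=e^{|t|}$, $\chi_2(t)=2\cosh t$, and
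$$G(s)=\max_{\|a\|_r\le1}\sum_{i=1}^d\chi_b(sa_i).$$
If $\|a\|_r\le1$, the sum of $e^{s\langle a,x\rangle}$ over all allowed $n$-step paths is at most $2^dG(s)^n$. For $b=1$, the factor $2^d$ accounts for the direction in which each coordinate moves.

Given $\eta>0$, take a finite $\eta$-net, in the supremum norm, of the unit ball of $\ell^r$. Since $\|x\|_1\le n$, some $a$ in the net satisfies $\|x\|_q\le\langle a,x\rangle+\eta n$. So the expected number of accessible $n$-step paths is at most a constant, independent of $n$, times $(\theta e^{s\eta}G(s)/s)^n$. Letting $\eta\downarrow0$ gives
$$\theta_c\ge s/G(s).$$

If $q=1$, then $G=\Lambda$, so $\theta_c\ge\theta_*$.

If $q>1$ and $\|a\|_r\le1$, then $\sum_i|a_i|^j\le1$ for $j\ge r$, and $\sum_i|a_i|^j\le\|a\|_1\le d^{1/q}$ for $1\le j<r$. Expanding $\chi_b$ in a power series gives
$$G(s)\le bd+e^s+O(s^rd^{1/q}).$$
Hence $\theta_c\ge(1-O(d^{-\delta}))\theta_*$ for any $\delta<1-1/q$.

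### 4.2 Upper bound

We embed a supercritical branching process in each slice of codimension two, and link the slices by oriented percolation. Comparisons of this general kind are standard in high-dimensional percolation; see Kesten [K]. Separating branches by forbidding coordinates is a device from percolation on the hypercube; see for example [ADEK].

**Step 1: parameters.** Put
$$L=\lfloor d^{1/10}\rfloor,\qquad M=L^3,\qquad N=d-3L^7.$$
In the three cases of the table, respectively, let
$$(n_+,n_-,\tau)=(N,0,-1),\qquad(N,N,-1),\qquad(1,bN,0).$$
Then $\Lambda_N(s)=n_+e^s+n_-e^{\tau s}$ is $\Lambda$ with $d$ replaced by $N$. From now on, $s$ is the maximiser of $s/\Lambda_N(s)$ and $\theta_N$ is the maximum. We have $\theta_*\le\theta_N\le(d/N)\theta_*$.

Put $p=n_+e^s/\Lambda_N(s)$. Stationarity at $s$ says that
$$p+\tau(1-p)=1/s.$$
Let $k$ be a mode of the Binomial$(L,p)$ law. Then $|k-pL|\le1$. Consequently $L/k=O(\log d)$ and
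$$|k+\tau(L-k)-L/s|\le2.\tag{7}$$
The mode has probability at least $1/(L+1)$. With (7), and the convention $0^0=1$, this gives
$$\binom Lkn_+^kn_-^{L-k}\ge\frac{\Lambda_N(s)^L\,e^{-L-2s}}{L+1}.\tag{8}$$

Let $\varepsilon=(L/k)M^{1-q}$ if $1<q<\infty$, and $\varepsilon=0$ otherwise. Fix $\delta\in(0,1/10)$ so small that $\varepsilon\log d=o(d^{-\delta})$. Set
$$\theta=(1+d^{-\delta})\theta_N,\qquad w=L\theta=O(L\log d/d).$$
We first prove percolation at this $\theta$, using only vertices with marks at most $w$.

**Step 2: an auxiliary branching process.** Consider a tree with i.i.d. uniform marks in which each vertex has $n_+$ *plus* children and $n_-$ *minus* children. Call a vertex *open* if its mark is at most $w$, and *crowded* if it has more than $M$ open children. Give plus steps the *nominal gain* $1-\varepsilon$ and minus steps the nominal gain $\tau-\varepsilon$.

Call a descending path $v_0,\dots,v_L$, with sequence of nominal gains $\sigma$, *good* if:

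* it has exactly $k$ plus steps;
* $(U_{v_1}/\theta,\dots,U_{v_L}/\theta)\in R(\sigma)$;
* none of $v_0,\dots,v_{L-1}$ is crowded.

Goodness does not depend on $U_{v_0}$. On a good path, $v_1,\dots,v_L$ are open. So the number $Z$ of good paths from the root is at most $M^L$.

Given the marks on a path, Markov's inequality bounds the probability that the third condition fails by $L\cdot2dw/M=o(1)$. By (7), the total nominal gain $D$ of a path with $k$ plus steps satisfies
$$L\ge D-1\ge L/s-3-\varepsilon L.$$
The set of sign sequences with $k$ pluses is invariant under cyclic shifts. So Lemma 7, (8) and the bound $L!\le eL(L/e)^L$ give
$$
\begin{aligned}
\mathbb EZ&\ge(1-o(1))\,\theta^L\binom Lkn_+^kn_-^{L-k}\,\frac{(D-1)^{L-1}}{2\,L!}\\
&\ge\frac{(1-o(1))\,e^{-2s}}{2eL^2(L+1)}\Big[(1+d^{-\delta})\Big(1-\frac{3s}L-\varepsilon s\Big)\Big]^L.
\end{aligned}
$$
The prefactor is at least $d^{-O(1)}$, and the last factor is at least $\exp(Ld^{-\delta}/2)$. Thus $m:=\mathbb EZ\ge2$ for large $d$.

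Let $(Z_j)$ be the Galton–Watson process with offspring law $Z$. Since $\operatorname{Var}Z\le M^Lm$,
$$\mathbb EZ_M^2=m^{2M}\Big(1+\operatorname{Var}(Z)\sum_{j=1}^Mm^{-j-1}\Big)\le2M^Lm^{2M}.$$
The Paley–Zygmund inequality yields
$$\mathbb P(Z_M\ge2^{M-1})\ge M^{-L}/8.\tag{9}$$

**Step 3: embedding the process in the lattice.** A *particle* is a pair $(v,F)$, where $v\in\mathbb Z^d$ and $F$ is a set of *frozen* coordinates with $\{2,3\}\subseteq F\subseteq\{2,\dots,d\}$. Its *territory* is
$$\{x\in\mathbb Z^d:\ x_1\ge v_1,\ \ x_i=v_i\text{ for all }i\in F\}.$$

To define its children, take the $N$ smallest coordinates $i\notin F\cup\{1\}$. For each of them, take the outward neighbour $v+\operatorname{sgn}(v_i)e_i$, where $\operatorname{sgn}0=1$. If $b=2$, also take the opposite neighbour $v-\operatorname{sgn}(v_i)e_i$.

* If $q=1$, the outward neighbours are the plus children and the opposite neighbours are the minus children.
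* If $q>1$, all these $bN$ neighbours are minus children, and $v+e_1$ is the single plus child.

Reveal the marks of the children. If more than $M$ are open, discard them all. Otherwise let $I$ be the set of coordinates $i\ne1$ in which some open child differs from $v$. Each open child $v'$ becomes the particle $(v',F\cup I)$. This rule has three properties.

1. Each new territory is contained in the old one.
2. Any two open children differ in a coordinate of $I$, so their territories are disjoint.
3. The territory of $v'$ contains neither $v$ nor any other child of $v$. Indeed, if $v'=v\pm e_i$ with $i\ne1$, those vertices differ from $v'$ in the frozen coordinate $i$. If $v'=v+e_1$, they have a smaller first coordinate.

Consequently, when the rule is iterated, no mark is ever examined twice.

A *run* starts from a particle with $|F|\le2+L^7$ and consists of $M$ rounds. In each round we apply the rule for $L$ generations and keep the endpoints of the good paths. Along any line of descent, a run freezes at most $LM^2=L^7$ further coordinates. So $N$ free coordinates are always available.

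The numbers of particles kept after successive rounds therefore have exactly the law of $(Z_j)_{j\le M}$. A run examines only marks in the territory of its initial particle, and it does not examine the mark of that particle.

Call the particles kept after round $M$ the *outputs*. Call the run *successful* if it has at least $2^{M-1}$ outputs. For an output $v$, let $J(v)$ be the set of coordinates frozen during the run along its line of descent, so $|J(v)|\le L^7$. Applying property 2 at the last common ancestor gives
$$\text{distinct outputs }v,v'\text{ of one run differ in a coordinate of }J(v)\cap J(v').\tag{10}$$

**Step 4: linking the slices.** For $y\in\mathbb Z_+^2$, the *slice* $y$ is the set $\{x:(x_2,x_3)=y\}$. Every run stays in one slice.

Start a run from $(Mk\,e_1,\{2,3\})$. With positive probability it is successful and the marks at $0,e_1,\dots,Mk\,e_1$ are increasing and at most $\theta$. Condition on this event, and declare the slice $(0,0)$ *occupied*.

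Process the other slices in order of increasing $y_1+y_2$. If neither $y-(1,0)$ nor $y-(0,1)$ is occupied, then $y$ is not occupied. Otherwise use a fixed rule to choose one occupied predecessor and one successful run in it. Let $e'\in\{e_2,e_3\}$ be the step from that slice to $y$.

Each output $v$ of the chosen run gives a *candidate* particle $(v+e',\{2,3\}\cup J(v))$. The coordinates that were frozen before that run, other than $2$ and $3$, are thus released. Start a run from each candidate whose mark lies in $(\theta/2,\theta]$. Declare $y$ occupied if one of these runs is successful.

No mark in slice $y$ was examined earlier. By (10), the candidates have disjoint territories. So by (9), conditionally on the past, a slice with an occupied predecessor fails to be occupied with probability at most
$$\big(1-\theta M^{-L}/16\big)^{2^{M-1}}.$$
This tends to $0$, because $L\log M+\log(1/\theta)=o(M)$.

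The occupied slices therefore stochastically dominate the cluster of the origin in oriented site percolation on $\mathbb Z_+^2$, with a parameter tending to $1$. That model has critical probability less than $1$ (see [D]). So for large $d$, infinitely many slices are occupied with positive probability.

**Step 5: the paths are accessible.** Trace an output back to the origin. The resulting path consists of the initial segment, good paths, and steps between slices. All its marks are at most $w$, and it is outward if $b=1$.

On the initial segment the marks and the norm increase. On a step between slices the norm does not decrease, and the mark rises from at most $\theta/2$ to more than $\theta/2$. So the labels increase on both kinds of steps.

Every good path starts at a vertex with mark at most $\theta$. By the definition of $R(\sigma)$, it is accessible provided that each step changes the norm by at least its nominal gain. For $q=1$ this is immediate.

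Let $q>1$, and consider the part of the traced path in a slice with $y_1+y_2=t$. Each round makes exactly $k$ steps in direction $e_1$. Each coordinate $i\ge4$ changes at most once per slice, because it is frozen once it is used. Hence
$$x_1\ge(t+1)Mk,\qquad\max_{i\ge2}|x_i|\le t+1,\qquad\sum_{i\ge2}|x_i|\le(t+1)ML.$$
By convexity, these bounds also hold along the edges of the path within the slice.

If $q=\infty$, they give $\|x\|_\infty=x_1$, so the gains are exactly $1$ and $0$. If $1<q<\infty$, they give $|x_i|\le x_1/M$ for $i\ge2$, and $\sum_{i\ge2}(|x_i|/x_1)^q\le\varepsilon$. Therefore
$$\partial_1\|x\|_q=\Big(\frac{x_1}{\|x\|_q}\Big)^{q-1}\ge\frac1{1+\varepsilon}\ge1-\varepsilon,\qquad\big|\partial_i\|x\|_q\big|\le M^{1-q}\le\varepsilon\quad(i\ge2).$$
Integrating along an edge gives the required gain.

If infinitely many slices are occupied, there are thus arbitrarily long accessible paths from $0$ with all marks at most $w$. By König's lemma there is an infinite one.

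**Step 6: all larger drifts.** Let $1\le\alpha\le1/w$. The image of Lebesgue measure on $[0,w]$ under $u\mapsto\alpha u$ is dominated by Lebesgue measure on $[0,1]$. So we can couple the marks with i.i.d. uniform marks $U'_v$ such that $U_v'=\alpha U_v$ whenever $U_v\le w$.

With marks $U'$ and drift $\alpha\theta$, every label on the path of Step 5 is multiplied by $\alpha$. That path remains accessible. Hence the model percolates at every drift in $[\theta,\theta/w]=[\theta,1/L]$.

For outward paths, accessibility is monotone in the drift. So the case $b=1$ gives percolation at every drift in $[1/L,1]$. Outward paths are also allowed when $b=2$. In both cases we conclude that
$$\theta_c'\le\theta\le(1+d^{-\delta})\frac dN\,\theta_*=(1+O(d^{-\delta}))\,\theta_*.$$
Together with Section 4.1, and after decreasing $\delta$ if necessary, this proves Theorem 4. ∎

## References

* [ADEK] M. Anastos, S. Diskin, D. Elboim, M. Krivelevich, *Climbing up a random subgraph of the hypercube*, arXiv:2311.16631.
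* [BD] É. Brunet, B. Derrida, *Shift in the velocity of a front due to a cutoff*, Phys. Rev. E 56 (1997).
* [CSV] L. Carlitz, R. Scoville, T. Vaughan, *Enumeration of pairs of sequences by rises, falls and levels*, Manuscripta Math. 19 (1976).
* [D] R. Durrett, *Oriented percolation in two dimensions*, Ann. Probab. 12 (1984).
* [DR] D. De Armas Bellon, M. I. Roberts, *Accessibility percolation with Rough Mount Fuji labels*, arXiv:2603.29561.
* [DRRV] F. Duque, D. Ramirez-Gomez, A. Roldán-Correa, L. A. Valencia, *RMF accessibility percolation on oriented graphs*, arXiv:2206.00657.
* [HM] P. Hegarty, A. Martinsson, *On the existence of accessible paths in various models of fitness landscapes*, Ann. Appl. Probab. 24 (2014).
* [K] H. Kesten, *Asymptotics in high dimensions for percolation*, in *Disorder in Physical Systems*, Oxford University Press, 1990.
* [L90] R. Lyons, *Random walks and percolation on trees*, Ann. Probab. 18 (1990).
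* [L92] R. Lyons, *Random walks, capacity and percolation on trees*, Ann. Probab. 20 (1992).
* [M] A. Martinsson, *First-passage percolation on Cartesian power graphs*, arXiv:1506.08564.
* [NK] S. Nowak, J. Krug, *Accessibility percolation on n-trees*, EPL 101 (2013), 66004.
* [S] F. Spitzer, *A combinatorial lemma and its application to probability theory*, Trans. Amer. Math. Soc. 82 (1956).
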